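# One-loop superstring amplitudes and BCJ numerators at any multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the parity-even one-loop superstring correlator for any number of massless NS states fits the ansatz of Geyer, Guo, Monteiro and Ren. Up to monodromy-invariant total derivatives, it is independent of $\alpha'$ and free of closed cycles. The proof is a finite algorithm, whose field-theory limit gives ten-dimensional BCJ numerators on quadratic propagators at any multiplicity. These numerators are harmonic polynomials in the loop momentum, with only light-cone denominators in the external momenta. They determine the string integrand through 15 points. At 16 points, a cusp form survives both the reduction and the moduli-space integration, and we compute its leading contribution. We also show that, already at 10 points, the map to the superstring cannot be applied to arbitrary BCJ numerators.

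## 1 Introduction

How much of a one-loop superstring amplitude is contained in its field-theory limit? Geyer, Guo, Monteiro and Ren [1] wrote an ansatz for the chiral integrand and expressed its coefficients, up to 7 points, through BCJ numerators [5]. Monteiro and Ren [2] extended this map to $n$ points. Their map fixes the ansatz through 15 points, and leaves only the coefficients of cusp forms undetermined beyond that.

Both works assume that the string correlator fits the ansatz. From 6 points on, the correlator obtained by Wick contractions does not: it depends on $\alpha'$ and contains closed cycles of propagators. Balli, Edison and Schlotterer [3] repaired this at 6 points, stressing that only derivatives of monodromy-invariant functions may be discarded. Ref. [2] discusses further examples and notes that a general proof is missing; see [6] for related reductions.

The role of cusp forms has also been unsettled. He, Yang and Zhang [4] found them in one sector of the unreduced correlator. They left open whether these forms survive the reduction to a common worldsheet basis, and whether they survive integration.

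In field theory, local ten-dimensional BCJ numerators were constructed through 7 points in [7], and at higher points in [8], including 8 and 10 as quoted in [4]. All-multiplicity formulas exist for MHV amplitudes [9] and for linearised propagators [10]. Other general approaches appear in [11].

Our results are the following.

- The correlator fits the ansatz for every $n$, and an algorithm computes all coefficients, including those of cusp forms (Theorem 1).
- The resulting numerators have all the diagram symmetries and supersymmetric power counting. They determine the string integrand for $n\le15$ (Theorem 2).
- The cusp forms cannot be removed, and they change the integrated 16-point amplitude (Theorem 3).

We treat NS states and the even spin structures. This is the complete NS correlator when the external vectors span at most eight dimensions.

Several tools are borrowed. Removing second derivatives of the Green function goes back to Bern and Kosower [12], and our graph reduction is related to tree-level reductions of string and CHY integrands [13]. The algebra of forms in section 4.2 is essentially that of Brown and Levin [14]. Treating monodromy as a derivation follows Mafra and Schlotterer [15]. The new step is to show that the reduction can always be made compatible with monodromy.

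Section 2 sets up the problem, section 3 solves it at 6 points, and section 4 gives the general proof. Sections 5 and 6 treat the field-theory limit and the cusp forms. Section 7 contains a check and a counterexample, and section 8 concludes.

## 2 Structure of the amplitude

Let $\kappa=2/\alpha'$, $L=2\pi i\,\ell$ and $\Box=\partial_L\cdot\partial_L$. With chiral splitting [16], the closed-string amplitude is

$$\mathcal A[\mathcal I,\tilde{\mathcal I}]=\alpha'^n\int d^{10}\ell\int_{\mathcal F}d^2\tau\int d^2z_2\cdots d^2z_n\;\mathcal I\,\tilde{\mathcal I}\,|\mathrm{KN}|^2, \tag{2.1}$$

$$\mathrm{KN}=\exp\frac1\kappa\Big(\sum_{i<j}p_i\!\cdot\! p_j\ln\theta_1(z_{ij})+L\cdot\sum_jz_jp_j+i\pi\tau\ell^2\Big).$$

The same chiral integrand $\mathcal I$ enters the open string.

### 2.1 The ansatz

The functions $g^{(w)}_{ij}=g^{(w)}(z_{ij})$ are defined by

$$F(z,x)=\frac{\theta_1'(0)\,\theta_1(z+x)}{\theta_1(z)\,\theta_1(x)}=\sum_{w\ge0}x^{w-1}g^{(w)}(z).$$

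We have $\kappa\,\partial_i\mathrm{KN}=p_i\cdot P_i\,\mathrm{KN}$, where $P_i=L+\sum_{j\ne i}p_jg^{(1)}_{ij}$.

Let $\mathcal R$ be the ring of functions generated by $L^\mu$, $\partial^kg^{(w)}_{ij}$, $G_4$ and $G_6$, with weights $1$, $w+k$, $4$ and $6$. The monodromy $z_k\mapsto z_k+\tau$, $\ell\mapsto\ell-p_k$ acts on $\mathcal R$ as $e^{-2\pi iM_k}$, where

$$M_kL=p_k,\qquad M_k\,g^{(w)}_{ij}=(\delta_{ki}-\delta_{kj})\,g^{(w-1)}_{ij}.$$

The $M_k$ are locally nilpotent derivations that sum to zero. They commute with each other, with $\partial_j$ and with $\Box$. We call a function *invariant* if all $M_k$ annihilate it. For example, $P_i$ is invariant.

We call $\mathcal I$ *admissible* if it fits the ansatz of [1, 2]. That is, it is invariant, has weight $n-4$, and is a combination with $\alpha'$-independent coefficients of terms

$$(\text{modular form})\times(\text{monomial in }L)\times\prod_{(ij)\in\text{forest}}g^{(w_{ij})}_{ij}.$$

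We call it *harmonic* if $\Box\mathcal I=0$.

### 2.2 The RNS correlator

For an even spin structure $\nu$, let $S_{ij}=1/z_{ij}+\dots$ be the Szegő kernel, $h_\nu$ the associated half-period, and $e_\nu=\wp(h_\nu)$. With $f_i^{\mu\rho}=p_i^\mu\epsilon_i^\rho-\epsilon_i^\mu p_i^\rho$, Wick's theorem gives the correlator as the part linear in every $\epsilon_i$ of

$$\mathcal K_n=\sum_\nu Z_\nu\exp\Big(\sum_i\epsilon_i\!\cdot\! P_i+\kappa\sum_{i<j}\epsilon_i\!\cdot\!\epsilon_j\,\partial_jg^{(1)}_{ij}-\sum_{r\ge2}\frac1{2r}\sum_{i_1,\dots,i_r}\mathrm{tr}(f_{i_1}\cdots f_{i_r})\,S_{i_1i_2}\cdots S_{i_ri_1}\Big). \tag{2.2}$$

The GSO weights $Z_\nu=-\prod_{\mu\ne\nu}(e_\nu-e_\mu)^{-1}$ are normalised so that $\mathcal K_4=t_8(f_1,f_2,f_3,f_4)$. The sum $\sum_\nu Z_\nu e_\nu^k$ is a modular form of weight $2k-4$, which vanishes for $k<2$.

We use the known decomposition of fermion cycles [17, 4]. Define $V_k$ by $F(z_{i_1i_2},x)\cdots F(z_{i_ri_1},x)=\sum_kx^{k-r}V_k$. Then

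$$S_{i_1i_2}\cdots S_{i_ri_1}=V_r+\sum_{m=2}^rR_m\,V_{r-m}. \tag{2.3}$$

Here $R_2=e_\nu$, $R_m=0$ for odd $m$, and $R_m=\wp^{(m-2)}(h_\nu)/(m-1)!-G_m$ for even $m\geq4$. Each $R_m$ is a polynomial in $e_\nu,G_4,G_6$. To derive (2.3), note that the product of $F$'s is elliptic in $x$, match its Laurent expansion at $x=0$, and set $x=h_\nu$.

### 2.3 Main result

Write $p_I=\sum_{i\in I}p_i$. Fix a null vector $\xi$ with $\xi\cdot p_I\neq0$ for every non-empty proper subset $I$.

**Theorem 1.** *For every $n\ge4$ there is an admissible, harmonic, permutation-symmetric $\mathcal I_n$ such that*

$$\boxed{\;\mathcal K_n\,\mathrm{KN}=\mathcal I_n\,\mathrm{KN}+\kappa\sum_i\partial_i\big(X_i\,\mathrm{KN}\big).\;} \tag{2.4}$$

*The $X_i\in\mathcal R$ are invariant, have weight $n-5$, and are polynomial in $\kappa$. All coefficients are Lorentz covariant, multilinear in the $\epsilon_i$, and polynomial in $p_i$, $\xi$ and $1/\xi\cdot p_I$.*

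The total derivatives integrate to zero at fixed $\tau$, by the usual analytic continuation in the momenta. Collisions of $n-1$ or $n$ punctures are not regulated by KN. They give no boundary terms either, because the weights bound the pole orders: in (2.1), the boundary term at cluster size $\varepsilon$ is $O(\varepsilon^4)$.

Setting $\kappa=0$ in $\mathcal K_n=\mathcal I_n+\sum_i(p_i\cdot P_i+\kappa\partial_i)X_i$ shows that $\mathcal I_n$ also equals the ambitwistor-string integrand [18] on the scattering equations.

## 3 6-point chiral integrand

The $\kappa$-dependent part of $\mathcal K_6$ is $\kappa\sum_{i<j}\epsilon_i\cdot\epsilon_j\,t_8^{(ij)}\,\partial_jg^{(1)}_{ij}$, where $t_8^{(ij)}$ contains the other four field strengths. The obvious primitive $g^{(1)}_{ij}$ is not invariant. However, $\xi\cdot P_i/\xi\cdot p_j$ is invariant and has the same $z_j$-derivative. Integration by parts gives

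$$\mathcal I_6=\mathcal K_6\big|_{\kappa=0}-\sum_{i<j}\epsilon_i\!\cdot\!\epsilon_j\;t_8^{(ij)}\,\frac{(\xi\cdot P_i)(p_j\cdot P_j)}{\xi\cdot p_j},$$

which may then be symmetrised. The closed cycles in this expression combine into

$$\tfrac12\,\mathrm{tr}(f_if_j)\,t_8^{(ij)}\big(\wp(z_{ij})-(g^{(1)}_{ij})^2\big)=-\mathrm{tr}(f_if_j)\,t_8^{(ij)}\,g^{(2)}_{ij},$$

so $\mathcal I_6$ is admissible. Its part quadratic in $L$ is traceless for each pair $(i,j)$, so it is also harmonic.

## 4 $n$-point chiral integrand

At higher points we proceed in two stages. We first remove the $\alpha'$-dependence with non-invariant primitives, recording the failure of invariance with anticommuting variables $\beta_k$. We then remove the $\beta_k$ without reintroducing $\alpha'$ or cycles.

### 4.1 An algebra of graphs

Let $\mathcal G$ be the graded-commutative algebra with generators $t_i$ and $a_{ij}$ ($i\ne j$) of degree 1, and $b_{ij}=-b_{ji}$ of degree 2. Its coefficients are polynomials in $L$. We say that $t_i$ and $a_{ij}$ *occupy* the label $i$, and that $b_{ij}$ occupies both $i$ and $j$. Any monomial that occupies a label twice is set to zero.

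Define an odd derivation $d$ and even derivations $M_k,\gamma$ by

$$d\,a_{ij}=b_{ij},\qquad M_ka_{ij}=(\delta_{ki}-\delta_{kj})\,t_i,\qquad M_kL=p_k,\qquad\gamma\, b_{ij}=t_jt_i,$$

with all other actions on generators zero. A monomial defines a graph on the $n$ labels: $a_{ij}$ is an arrow $i\to j$, $b_{ij}$ is an unoriented edge, and $t_i$ marks the vertex $i$.

**Lemma 1.** *A $d$-closed element with a fixed positive number of $b$'s is $d$-exact. The $d$-closed elements without $b$'s form a subalgebra $\mathcal G_0$. It is spanned by products, over disjoint sets of labels, of*

1. *connected monomials without $b$'s that occupy all their labels;*
2. *expressions $\prod_{(ij)\in T}(a_{ij}+a_{ji})$, with $T$ a tree.*

*Proof.* The map $d$ preserves the underlying marked graph, in which edge types and orientations are forgotten. By the Künneth formula it suffices to treat one connected graph. Suppose it has $v$ vertices, $m$ marks and $E\ge v-1$ edges, of which $e$ are $b$'s. Counting occupied labels gives $E+m+e\le v$.

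If the graph is not an unmarked tree, then $e=0$ and all labels are occupied. Hence $d=0$, which gives case 1.

For an unmarked tree, $e$ is 0 or 1. There is one monomial with $e=0$ for each vertex, with all arrows pointing towards that vertex. There is one monomial with $e=1$ for each edge. Up to signs, $d$ is the incidence matrix of the tree, which has rank $v-1$, as one sees by removing leaves. So $d$ is onto and has a one-dimensional kernel. The element in case 2 is closed and non-zero, so it spans the kernel. ∎

Now set

$$\Pi_i=L\,t_i+\sum_{j\ne i}p_j\,a_{ij},\qquad\omega=\sum_ip_i\cdot\Pi_i,\qquad\nabla=d+\omega,\qquad M_0=\tfrac12\Box-\gamma.$$

Momentum conservation gives $M_k\Pi_i=0$ for $k\geq1$, and $d\omega=0$. Hence $\nabla^2=0$ and $[M_k,\nabla]=[M_k,M_0]=0$. From $[\frac12\Box,\omega]=\sum_kt_k\,p_k\cdot\partial_L$ and $[\gamma,d]\,a_{ij}=t_jt_i$, we also find

$$[M_0,\nabla]=\sum_{k=1}^nt_kM_k=\sum_{k=2}^n(t_k-t_1)M_k.$$

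Adjoin odd variables $\beta_0,\beta_2,\dots,\beta_n$ of degree 1. The relations above imply that

$$Q=\nabla+\sum_{k=2}^n\beta_kM_k+\beta_0\Big(M_0-\sum_{k=2}^n(t_k-t_1)\frac{\partial}{\partial\beta_k}\Big) \tag{4.1}$$

squares to zero. It preserves weight if $L,t,a,b,\beta_{k\geq2},\beta_0$ are given the weights $1,-1,0,0,1,2$.

Let $\mathsf K\in\mathcal G$ be the product $(\epsilon_1\cdot\Pi_1)\cdots(\epsilon_n\cdot\Pi_n)$ plus all its Wick contractions, with the rule $(\epsilon_i\cdot\Pi_i)(\epsilon_j\cdot\Pi_j)\to\epsilon_i\cdot\epsilon_j\,b_{ji}$. It has degree $n$ and weight zero.

We have $\nabla\mathsf K=0$ because all labels are occupied, and $M_k\mathsf K=0$ because $M_k\Pi_i=0$. Also $M_0\mathsf K=0$, since $\frac12\Box$ turns an uncontracted pair into $\epsilon_i\cdot\epsilon_j\,t_it_j$, and $\gamma$ does the same to a contracted pair. Thus $Q\mathsf K=0$.

### 4.2 Forests and their monodromy

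Let $\mathcal B$ be the algebra of differential forms generated by $dz_i$ and $g^{(w)}_{ij}dz_{ij}$, with coefficients polynomial in $L,G_4,G_6$. We give $dz_i$ weight $-1$. All these forms are closed under the exterior derivative in the $z_i$. A forest of $g$'s, multiplied by the $dz_i$ of all its vertices, lies in $\mathcal B$.

**Lemma 2.** *A basis of $\mathcal B$ is given by the products $x_n\wedge\dots\wedge x_1$, where $x_1\in\{1,dz_1\}$ and each $x_j$ with $j\geq2$ is one of*

$$1,\qquad g^{(w)}_{j1}dz_{j1}\ \ (w\ge0),\qquad g^{(w)}_{ji}dz_{ji}\ \ (w\ge1,\ 1<i<j).$$

*Proof.* We use induction on $n$. The Fay identity

$$F(z,x)F(z',x')=F(z,x+x')F(z'-z,x')+F(z',x+x')F(z-z',x)$$

and $dz_{ni}\,dz_{nj}=dz_{ni}\,dz_{ij}=dz_{nj}\,dz_{ij}$ reduce any product to terms in which at most one factor involves $z_n$. This proves spanning.

For independence, take the $dz_n$ component of a linear relation. The residue of $g^{(w)}_{ni}$ at $z_n=z_i+k\tau$ is $(-2\pi ik)^{w-1}/(w-1)!$. Varying $k$ separates the terms with $w\geq1$, and the rest follows by induction. ∎

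In the three cases of Lemma 2, set $\pi(j)=0$, $1$ and $i$, respectively. We call $(\pi(n),\dots,\pi(2))$ the *type* of the basis element, and order types lexicographically. Let $I_k$ consist of $k$ and its descendants in the forest with edges $j\to\pi(j)\neq0$.

The $M_k$ preserve the type, except when they send $g^{(1)}_{ji}dz_{ji}$ with $i>1$ to $\pm(dz_{j1}-dz_{i1})$, which lowers it. Within one type, represent $x_j\neq1$ by $y_j^w/w!$ if $\pi(j)=1$, and by $y_j^{w-1}/(w-1)!$ if $\pi(j)>1$. Modulo lower types, and for $k\geq 2$,

$$M_k=\partial_{y_k}-\sum_{\pi(j)=k}\partial_{y_j}+p_k\cdot\partial_L,\qquad\text{so}\qquad\sum_{j\in I_k}M_j=\partial_{y_k}+p_{I_k}\cdot\partial_L. \tag{4.2}$$

The term $\partial_{y_k}$ is absent if $\pi(k)=0$.

**Lemma 3.** *Let $\delta=\sum_{k\ge2}\beta_kM_k+\frac12\beta_0\Box$. For $s\ge1$, every $\delta$-closed element of $\mathcal B[\beta]$ with $\beta$-degree $s$ and form degree $n-s$ is $\delta$-exact. The only denominators needed are $\xi\cdot p_I$.*

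*Proof.* We first show that $p\cdot\partial_L$ maps harmonic polynomials onto harmonic polynomials whenever $m=\xi\cdot p\ne0$. Write $L=u\,p+v\,\xi+L_\perp$. Then

$$p\cdot\partial_L=\partial_u,\qquad\Box=\Box_\perp+\frac2m\,\partial_u\partial_v-\frac{p^2}{m^2}\,\partial_v^2.$$

For harmonic $\psi$, let $\phi=\int_0^u\psi\,du$. Then $\Box\phi$ is independent of $u$, and a harmonic preimage of $\psi$ is the finite sum

$$\phi-\sum_{j\ge0}\big(\Box_\perp^{-1}\big)^{j+1}\Big(\frac{p^2}{m^2}\,\partial_v^2\Big)^j\,\Box\phi.$$

Here $\Box_\perp^{-1}$ is the standard right inverse. It multiplies $(L_\perp^2)^aH_b$, with $H_b(L_\perp)$ harmonic of degree $b$, by $L_\perp^2/[4(a+1)(a+b+4)]$.

By descending induction on the type, it suffices to prove the lemma within one type, using (4.2). A unitriangular change of the $\beta_k$ replaces $M_k$ by $\sum_{j\in I_k}M_j$. For $\pi(k)\ne0$, conjugation by $\exp(\sum_ky_k\,p_{I_k}\cdot\partial_L)$ turns this operator into $\partial_{y_k}$. The polynomial Poincaré lemma then removes $y_k$ together with its $\beta_k$. Since $\Box$ is onto, we can likewise remove $\beta_0$ by restricting to harmonic polynomials.

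What remains is the differential $\sum_{\pi(k)=0}\beta_k\,p_{I_k}\cdot\partial_L$ on harmonic polynomials. If the sum has $r$ terms, the form degree is $n-r$ or $n-r-1$, so $r\le s$. If $r<s$, there are no elements of $\beta$-degree $s$. If $r=s$, such an element contains all the remaining $\beta_k$. It is exact because any one of the operators $p_{I_k}\cdot\partial_L$ is onto. ∎

### 4.3 From graphs to worldsheet functions

We evaluate graphs in worldsheet superspace [16]. Introduce Grassmann variables $\chi_i,\eta_i$ and the commuting derivations $\mathcal D_i=\eta_i(\partial_{\chi_i}+\chi_i\partial_i)$. Let $\mathbb G_{ij}=\ln\theta_1(z_{ij})-\chi_i\chi_jS_{ij}$, and let $\widehat{\mathrm{KN}}$ be KN with $\ln\theta_1(z_{ij})$ replaced by $\mathbb G_{ij}$. Define an algebra map $m\mapsto\hat m$ by

$$\hat t_i=\eta_i\chi_i\,dz_i,\qquad\hat a_{ij}=\mathcal D_i\mathbb G_{ij}\,dz_i=\eta_i\big(\chi_ig^{(1)}_{ij}-\chi_jS_{ij}\big)dz_i,\qquad\hat b_{ij}=\kappa\,\mathcal D_j\mathcal D_i\mathbb G_{ij}\,dz_j\wedge dz_i.$$

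For a monomial $m$ occupying the set $A$, let $\rho_\nu(m)$ be the coefficient of $\prod_{i\in A}\eta_i\chi_i$ in $\hat m\,\widehat{\mathrm{KN}}/\mathrm{KN}$. Set $\rho=\sum_\nu Z_\nu\rho_\nu$. On differential forms, we write $\omega=\sum_ip_i\cdot P_i\,dz_i\in\mathcal B$ and $\nabla=\omega+\kappa\sum_idz_i\,\partial_i$.

**Lemma 4.**

*(a) The map $\rho$ gives forms with coefficients in $\mathcal R[\kappa]$, lowers the weight by 4, and satisfies $\rho(\mathsf K)=\mathcal K_n\,d^nz$.*

*(b) It commutes with $\nabla$, with $\Box$, and with $M_k$ for $k\geq1$.*

*(c) For $x\in\mathcal G_0$, the form $\rho(x)$ lies in $\mathcal B$, is independent of $\kappa$, and obeys $\rho(t_kx)=dz_k\wedge\rho(x)$.*

*Proof.* (a) We have $\mathcal D_i\mathcal D_j\mathbb G_{ij}=\eta_i\chi_i\,\eta_j\chi_j\,\partial_jg^{(1)}_{ij}-\eta_i\eta_jS_{ij}$. In any term of $\rho_\nu(m)$, each label therefore meets either zero or two Szegő kernels. The kernels form closed cycles, so (2.3) and the spin sum give an element of $\mathcal R$ of the stated weight. Each $\hat b$ supplies one $\kappa$ and requires at most one factor $\kappa^{-1}\chi_i\chi_j$ from $\widehat{\mathrm{KN}}$, so no negative powers of $\kappa$ occur.

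For $\mathsf K$, the Szegő kernels assemble into $\exp(-\sum_{i<j}S_{ij}\,\lambda_i\cdot\lambda_j)$, where $\lambda_i=\kappa^{1/2}\eta_i\epsilon_i+\kappa^{-1/2}\chi_ip_i$. This is the generating function for the fermion contractions in (2.2). The remaining terms give the bosonic contractions.

(b) By construction, $\widehat{\nabla m}\;\widehat{\mathrm{KN}}=\kappa\sum_{j\notin A}dz_j\wedge\mathcal D_j(\hat m\,\widehat{\mathrm{KN}})$. The coefficient of $\eta_j\chi_j$ in $\mathcal D_j\Phi$ is $\partial_j\Phi|_{\chi_j=0}$, which proves $\rho\nabla=\nabla\rho$.

Under $z_k\mapsto z_k+\tau$, a sign change of the $S_{kj}$ is undone by $(\eta_k,\chi_k)\mapsto-(\eta_k,\chi_k)$. The shift of $g^{(1)}$ then changes $\hat a_{ij}$ by $-2\pi i(\delta_{ki}-\delta_{kj})\hat t_i$, so $\rho M_k=M_k\rho$. The claim for $\Box$ is immediate.

(c) Without $b$'s, each factor of $\hat m$ is linear in $\chi$. So $\widehat{\mathrm{KN}}/\mathrm{KN}$ can be replaced by 1, and $\kappa$ is absent. The Grassmann coefficient is a determinant. It gives a factor 1 for each mark, $g^{(1)}_{ij}$ for each arrow outside a cycle, and

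$$g^{(1)}_{i_1i_2}\cdots g^{(1)}_{i_ri_1}-S_{i_1i_2}\cdots S_{i_ri_1} \tag{4.3}$$

for each cycle. This proves the claim about $t_k$.

Now insert (2.3) into (4.3). The only term of (2.3) that uses every edge of the cycle is the product of $g^{(1)}$'s in $V_r$, and it cancels. Case 1 of Lemma 1 therefore gives forests multiplied by all their $dz_i$. Case 2 gives $\prod_{(ij)\in T}g^{(1)}_{ij}dz_{ij}$. After the spin sum, their products lie in $\mathcal B$. ∎

### 4.4 Proof of Theorem 1

**Step 1: removing $\alpha'$.** In (4.1), only $d$ raises the number of $b$'s. The part of a $Q$-closed element with the most $b$'s is therefore $d$-closed. If that number is positive, this part equals $dU'$ by Lemma 1, and subtracting $QU'$ lowers the maximum. Starting from $\mathsf K$ and iterating, we obtain

$$\mathsf K=\Omega+QU,\qquad\Omega\in\mathcal G_0[\beta],\qquad Q\Omega=0. \tag{4.4}$$

**Step 2: restoring monodromy invariance.** By Lemma 4, $\rho(\Omega)$ lies in $\mathcal B[\beta]$. Since $\gamma$ vanishes on $\mathcal G_0$ and all forms in $\mathcal B$ are closed, $\rho(\Omega)$ is annihilated by

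$$Q_{\mathcal B}=\delta+\omega-\beta_0\sum_{k\ge2}dz_{k1}\,\frac\partial{\partial\beta_k}.$$

This operator squares to zero by the same commutators as before, and it does not contain $\kappa$.

Only $\delta$ raises the $\beta$-degree. So the part of $\rho(\Omega)$ with highest $\beta$-degree $s$ is $\delta$-closed, and it has form degree $n-s$. If $s\geq1$, this part equals $\delta Y'$ by Lemma 3, and subtracting $Q_{\mathcal B}Y'$ lowers $s$. Iterating gives

$$\rho(\Omega)=\mathcal I_n\,d^nz+Q_{\mathcal B}Y, \tag{4.5}$$

where $\mathcal I_n\,d^nz\in\mathcal B$ is $\delta$-closed, is independent of $\kappa$, and has weight $-4$. Hence $\mathcal I_n$ is admissible and harmonic.

**Step 3: making the primitive invariant.** Set $\beta_0=0$ in (4.4) and (4.5), and apply $\rho$ to the former. This gives

$$(\mathcal K_n-\mathcal I_n)\,d^nz=(\nabla+\delta')W,\qquad\delta'=\sum_{k\ge2}\beta_kM_k,$$

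for some $W$ with coefficients in $\mathcal R[\kappa]$.

The functions $u_k=g^{(1)}_{k1}$ obey $M_ju_k=\delta_{jk}$ for $j,k\ge2$. Since the $M_k$ commute and are locally nilpotent, Taylor's formula shows that $\mathcal R$ is a polynomial ring in the $u_k$ over the invariants. Thus $\delta'$ is the de Rham differential in the $u_k$, which has no cohomology in positive degree.

If the highest $\beta$-degree in $W$ is positive, that part of $W$ is $\delta'$-closed, so it equals $\delta'W'$. Replace $W$ by $W-(\nabla+\delta')W'$ and iterate. We end with a $\beta$-free $W$ satisfying $\delta'W=0$. Up to signs, its components are the $X_i$ of (2.4).

Finally, $\mathcal K_n$ is permutation symmetric, so we may average (2.4) over $S_n$. Every step is Lorentz covariant, and denominators enter only through Lemma 3. ∎

Lemma 3 allows a different null vector for each subset $I\subseteq\{2,\dots,n\}$. We may take $p_2$ for the full subset and $p_1$ for all others. This removes $\xi$ altogether, at the cost of denominators $p_i\cdot p_I$.

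## 5 Relation to BCJ numerators

The master numerators of [1] are the values of the chiral integrand on the degenerate torus, with the punctures far apart in a given order $\sigma$. Explicitly, $N(\sigma;\ell)$ is obtained from $(2\pi i)^{4-n}\mathcal I$ by evaluating the modular forms at $\tau=i\infty$ and substituting

$$\sum_wx^wg^{(w)}_{ij}\;\to\;\frac{2\pi ix}{e^{2\pi ix}-1}\times\begin{cases}1&\text{if }i\text{ precedes }j,\\ e^{2\pi ix}&\text{otherwise.}\end{cases} \tag{5.1}$$

Only $g^{(1)}_{ij}\to\mp i\pi$ depends on the order. The numerators of the other cubic diagrams are nested commutators of master numerators, so the Jacobi relations hold. We take from the standard degeneration analysis [2, 3] that these numerators, on quadratic propagators, give the $\alpha'\to0$ limit of the string integrand.

**Theorem 2.** *For every $n$, the numerators of $\mathcal I_n$ are covariant under relabelling, are harmonic in $\ell$, and obey*

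$$N(1,2,\dots,n;\ell)=N(2,\dots,n,1;\ell+p_1)=(-1)^nN(n,\dots,2,1;-\ell).$$

*An $m$-gon numerator has degree at most $m-4$ in $\ell$. Any admissible integrand with the same numerators differs from $\mathcal I_n$ only by terms whose coefficients are cusp forms. In particular, it equals $\mathcal I_n$ for $n\le15$.*

The uniqueness statement is the $n$-point map of [2]; we include a short independent proof.

*Proof.* Relabelling and harmonicity are inherited from $\mathcal I_n$. By (5.1), moving 1 to the end while shifting $\ell$ by $p_1$ acts as $e^{2\pi iM_1}$, which fixes $\mathcal I_n$. Reflection multiplies each building block by $(-1)^{\text{weight}}$.

A master numerator is a polynomial of total degree at most $n-4$ in $\ell$ and in the signs from $g^{(1)}_{ij}$. An $m$-gon numerator is an alternating sum over flips at the $n-m$ vertices of its trees. Each sign changes under at most one of these flips. So only monomials with at least $n-m$ signs survive, which gives the power counting.

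For uniqueness, take an invariant combination of forests with $\tau$-independent coefficients, not necessarily of fixed weight, whose numerators vanish. By (4.2), its component of highest type $\pi$ is $\exp(-\sum_ky_k\,p_{I_k}\cdot\partial_L)\,\phi(L)$ for some polynomial $\phi$. Apply the following operations to the numerators, for $j=n,\dots,2$ in turn:

- if $\pi(j)=1$, place $j$ first;
- otherwise, take the difference between placing $j$ just after and just before $\pi(j)$.

A lower type is annihilated at the first $j$ where it differs from $\pi$. The type $\pi$ yields $\phi$ acted on by a power series in $\partial_L$ with non-zero constant term. Hence $\phi=0$, and the combination vanishes.

Apply this to the difference of two admissible integrands, with its modular coefficients evaluated at $i\infty$. It follows that every coefficient in the basis of Lemma 2 is a cusp form. There are no cusp forms below weight 12. ∎

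## 6 Cusp forms

### 6.1 Integration over the loop momentum

For admissible $\mathcal I$, let $c[\mathcal I]$ be the coefficient of the empty forest at $L=0$. It is a modular form of weight $n-4$.

Let $\tau_2=\mathrm{Im}\,\tau$. The Gaussian in $|\mathrm{KN}|^2$ is centred at $\ell=-\sum_jp_j\,\mathrm{Im}z_j/\tau_2$. By invariance, evaluating $\mathcal I$ there amounts to setting $L=0$ and replacing $g^{(w)}$ by

$$\hat g^{(w)}=\sum_m\frac1{m!}\Big(2\pi i\,\frac{\mathrm{Im}z}{\tau_2}\Big)^mg^{(w-m)}.$$

This function is doubly periodic, has modular weight $(w,0)$, and has zero average over the torus for $w\geq1$. The Gaussian integral gives

$$\int d^{10}\ell\int d^2z_2\cdots d^2z_n\;\mathcal I\,|\mathrm{KN}|^2=\frac{\tau_2^{\,n-6}}{\alpha'^5}\sum_{k\geq0}\frac1{k!}\Big(\frac{-\pi}{\alpha'\tau_2}\Big)^k\langle\Box^k\mathcal I\rangle, \tag{6.1}$$

$$\langle\mathcal I\rangle=\int\prod_{j\geq2}\frac{d^2z_j}{\tau_2}\;\mathcal I\big|_{L=0,\;g\to\hat g}\;\exp\Big[\alpha'\sum_{i<j}p_i\!\cdot\! p_j\Big(\ln|\theta_1(z_{ij})|-\frac{\pi(\mathrm{Im}z_{ij})^2}{\tau_2}\Big)\Big].$$

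The $k$-th term of the sum has modular weight $(n-4-k,k)$. Under a modular transformation, these terms acquire different powers of $(c\bar\tau+d)/(c\tau+d)$, which takes infinitely many values. So the left-hand side of (6.1) determines each $\langle\Box^k\mathcal I\rangle$ separately.

Forests are absolutely integrable for small $\alpha'$. At $\alpha'=0$, integrating over a leaf annihilates every non-empty forest. Hence

$$\langle\mathcal I\rangle=c[\mathcal I]+O(\alpha'). \tag{6.2}$$

Now let $\mathcal I$ be harmonic, and let $\varphi$ be a cusp form of weight $n-4$. The decay of $\varphi$ as $e^{-2\pi\tau_2}$ dominates the growth $e^{O(\alpha')\tau_2}$ of the Koba–Nielsen factor. We may therefore integrate (6.2) over $\mathcal F$:

$$\mathcal A[\mathcal I,\bar\varphi]=\alpha'^{\,n-5}\Big[\big(c[\mathcal I],\varphi\big)+O(\alpha')\Big],\qquad(\psi,\varphi)=\int_{\mathcal F}d^2\tau\,\tau_2^{\,n-6}\,\psi\,\bar\varphi. \tag{6.3}$$

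This is the Petersson product. It is positive definite on cusp forms, and the Eisenstein series is orthogonal to them.

### 6.2 The cusp coefficient

**Theorem 3.** *With $f=\sum_if_i$,*

$$c[\mathcal I_n]=\sum_\nu Z_\nu\exp\Big(-\sum_{r\ge2}\frac{R_r}{2r}\,\mathrm{tr}f^r\Big)\Big|_{\rm multilinear}. \tag{6.4}$$

*Every admissible integrand related to $\mathcal K_n$ as in (2.4) has this same coefficient. Among harmonic admissible integrands, its cusp part is also unchanged by total derivatives on moduli space that involve $\partial_\tau$.*

*Proof.* The $\beta$-free parts of (4.4) and (4.5) read

$$\mathsf K=\Omega_0+\nabla U_0,\qquad\rho(\Omega_0)=\mathcal I_n\,d^nz+\omega\wedge Y_0.$$

The Fay relations are homogeneous, so $\omega\wedge Y_0$ has positive weight in $L$ and the $g^{(w)}$. It does not contribute to $c$. In $\Omega_0$, which has weight zero, each mark comes with a factor of $L$. So only disjoint unions of cycles contribute. By (2.3) and (4.3), each $r$-cycle gives $-R_r$.

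To sum these terms, repeat section 4.3 with $\ln\theta_1$ and $L$ set to zero, and with the $S_{ij}=-S_{ji}$ taken to be independent constants. The resulting map $\rho'$ annihilates the image of $\nabla$, so $\rho'(\Omega_0)=\rho'(\mathsf K)$. The left-hand side is the sum over the same unions of cycles, with each cycle giving $-S\cdots S$. The right-hand side is the purely fermionic part of (2.2). Replacing each $S$-cycle by $R_r$ in this polynomial identity and summing over $\nu$ proves (6.4).

Total derivatives as in (2.4) leave (6.1) unchanged. They therefore preserve $\langle\mathcal I\rangle$, and so $c[\mathcal I]$ by (6.2). A general total derivative on moduli space leaves $\mathcal A[\mathcal I,\bar\varphi]$ unchanged, because $\varphi$ suppresses the boundary at $i\infty$. The last claim then follows from (6.3). ∎

The right-hand side of (6.4) is exactly the sector of the unreduced correlator studied in [4]. We quote two results from that work.

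First, for every even $n\ge8$, its values on four-dimensional on-shell helicity states span all modular forms of weight $n-4$. By Theorem 3, cusp forms are therefore unavoidable at $n=16$ and at every even $n\ge20$.

Second, for $n=16$ in four dimensions, it equals a multiple of $G_{12}$ plus $T\Delta$. Here $\Delta=q\prod_j(1-q^j)^{24}$ with $q=e^{2\pi i\tau}$, and in our normalisation

$$T=\frac{(2\pi)^{12}}{32\cdot691}\sum t_8\,t_8\,t_8\,t_8.$$

The sum runs over partitions of the labels into four unordered quadruples. It is generically non-zero when there are eight gluons of each helicity.

By Theorem 2, $\mathcal I^{E}=\mathcal I_{16}-T\Delta$ is the unique admissible integrand that has the numerators of $\mathcal I_{16}$ and contains only Eisenstein series. This is the restriction suggested as a possibility in [1]. Using it for both chiralities misses the terms $\mathcal A[T\Delta,\tilde{\mathcal I}_{16}]+\mathcal A[\mathcal I^E,\tilde T\bar\Delta]$. Applying (6.3) and its conjugate gives

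$$\boxed{\;\mathcal A[\mathcal I_{16},\tilde{\mathcal I}_{16}]-\mathcal A[\mathcal I^E,\tilde{\mathcal I}^E]=\alpha'^{11}\Big[\,T\,\tilde T\int_{\mathcal F}d^2\tau\,\tau_2^{10}\,|\Delta|^2+O(\alpha')\Big].\;}$$

The odd spin structure does not contribute for four-dimensional states. The cusp form thus gives a non-zero contact term of type $R^{16}$ in the integrated type II amplitude.

## 7 A check and a counterexample

The harmonic condition is not imposed in the ansatz of [1]. It can be tested on the parity-even 6-point numerators of [7], quoted in [1], which were derived independently. Their part quadratic in $\ell$ is

$$\sum_{i<j}t_8^{(ij)}\Big(\epsilon_i\!\cdot\!\ell\;\epsilon_j\!\cdot\!\ell-\frac1{10}\,\epsilon_i\!\cdot\!\epsilon_j\,\ell^2\Big),$$

which is harmonic precisely in ten dimensions.

Some condition of this kind is necessary. Consider

$$J=\frac12L^2+\sum_{i<j}p_i\!\cdot\! p_j\,g^{(2)}_{ij}+\sum_{j\ge2}v_j\,p_j\!\cdot\! P_j,\qquad v_j=g^{(1)}_{1j}-\frac{\xi\cdot P_1}{\xi\cdot p_j}.$$

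Since $v_j$ is independent of $z_j$, the function $J$ contains only forests. For $k\ge2$, $M_k$ gives $p_k\cdot P_k$ on the first two terms and $-p_k\cdot P_k$ on the third, so $J$ is invariant. Hence $G_4J$ is admissible at 10 points.

In the degeneration limit, $J$ vanishes when $\ell^2=0$ and $p_j\cdot P_j=0$. These are the scattering equations that compute single cuts [18]. Adding a multiple of $G_4J$ to $\mathcal I_{10}$ therefore changes the BCJ numerators without changing the cuts.

On the other hand, $\Box J=12-2n$, so $\Box(G_4J)=-8G_4$ at 10 points. The $k=1$ term of (6.1) is then non-zero, and the integrated expression is not modular covariant. Numerators with the correct cuts can thus be mapped to an incorrect string integrand. The numerators of Theorem 2 avoid this problem by construction.

## 8 Conclusion

Ref. [1] listed three possibilities at high multiplicity. For parity-even NS amplitudes, Theorem 1 excludes its Option B: the ansatz is complete. Section 6 excludes the Eisenstein-only version of Option A1. The cusp terms anticipated in Option A2 are present, and the algorithm of section 4 computes them together with the BCJ numerators.

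We have not treated the odd spin structure or external fermions. We have also not shown that the denominators $\xi\cdot p_I$ can be removed at all multiplicities. In this respect our numerators are weaker than the local ones known at low points; see [19] for a reported obstruction to numerators that are both local and dimension independent. Finally, it remains open whether every harmonic admissible integrand with the correct field-theory cuts is equivalent to $\mathcal I_n$ up to cusp terms.
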